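\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}^{\times}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title[Quantum variance for general observables]{Quantum variance for Eisenstein series with general observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

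\begin{abstract}
We compute the quantum variance of the Eisenstein series for $\PSL_2(\Z)$, with a second main term, for all smooth rapidly decaying observables on the phase space. The continuous spectrum contributes at the same order as the cusp forms, with the arithmetic factor $|\zeta(\frac12+iu)|^4$. On the modular surface, the formula holds for all compactly supported $\alpha$-H\"older observables if and only if $\alpha>1/4$. Its leading term is also valid for indicator functions of bounded sets of finite perimeter.
\end{abstract}

\keywords{Quantum variance, Eisenstein series, microlocal lift, H\"older observable, spectral large sieve}
\maketitle

\section{Introduction}

For a chaotic system, semiclassical heuristics \cite{FP,EFK} predict that the diagonal matrix coefficients of an observable fluctuate with a variance determined by the classical flow. For the Eisenstein series of the modular surface, Huang \cite{Huang} computed this variance when the observable is a Hecke--Maass cusp form. In this paper we treat general observables, and we find exactly how much H\"older regularity the answer requires.

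Put $G=\PSL_2(\R)$, $\Gamma=\PSL_2(\Z)$ and $\X=\Gamma\backslash\mathbb H$. In the Iwasawa coordinates $g=n(x)a(y)k(\theta)$, the phase space $\Gamma\backslash G$ carries the measure $\dd g=y^{-2}\dd x\dd y\dd\theta/\pi$. We regard functions on $\X$ as functions on $\Gamma\backslash G$, and write $\langle\psi\rangle=\frac3\pi\int\psi\dd g$ for the mean of $\psi$. The Eisenstein series of weight $2k$ is the meromorphic continuation of
\[
 E_k(g,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}y(\gamma g)^se^{2ik\theta(\gamma g)},
\]
and $E=E_0$. Zelditch's microlocal lift \cite{Zel} is the distribution
\[
 \mu_t(\psi)=\sum_{k\in\Z}\int_{\Gamma\backslash G}\psi(g)E_k(g,\hf+it)\overline{E(g,\hf+it)}\dd g .
\]
For $\psi$ on $\X$ this is the integral of $\psi$ against $|E(z,\frac12+it)|^2$.

Luo--Sarnak \cite{LS95} and Jakobson \cite{Jak} proved that $\mu_t(\psi)/\log t\to2\langle\psi\rangle$. The next terms in $\mu_t(\psi)$ are much larger than the fluctuations we want to measure, so we remove them first (for these terms on $\X$, see \cite{Young,Hum}). Let $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$, let $E_k^\flat$ be the constant term in the Laurent expansion of $E_k(\cdot,s)$ at $s=1$, and set
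\[
 \nu_t(\psi)=\mu_t(\psi)-4\langle\psi\rangle\Re\frac{\xi'}{\xi}(1+2it)-b(\psi),
 \qquad b(\psi)=2\sum_{k\ \mathrm{even}}\int\psi E_k^\flat\dd g .
\]
If $\psi$ is cuspidal, then $\nu_t(\psi)=\mu_t(\psi)$.

All our observables are real valued, and covariances follow by polarization. We use three classes.
\begin{itemize}
\item $\mathcal S$ consists of the smooth functions on $\Gamma\backslash G$ that decay rapidly in the cusp together with all their derivatives.
\item $C_c^\alpha(\X)$ consists of the compactly supported $\alpha$-H\"older functions.
\item $BV_c(\X)$ consists of the bounded, compactly supported functions of bounded variation. It contains the indicator function of every bounded set of finite perimeter.
\end{itemize}
We begin with the expected value $\mathbb E(\psi;T)=\frac1T\int_T^{2T}\nu_t(\psi)\dd t$.

\begin{theorem}\label{thm:EV}
If $\psi\in\mathcal S$, or $\psi\in C_c^\alpha(\X)$ with $\alpha>1/4$, then $\mathbb E(\psi;T)\ll T^{-1/2}(\log T)^{-A}$ for every $A>0$. If $\psi\in BV_c(\X)$, then $\mathbb E(\psi;T)\ll T^{-1/2}(\log T)^{\eps}$ for every $\eps>0$.
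\end{theorem}

For these observables we may therefore omit $\mathbb E(\psi;T)$ from the quantum variance
\[
 Q_E(\psi)=\lim_{T\to\infty}\frac1{\log T}\int_T^{2T}|\nu_t(\psi)-\mathbb E(\psi;T)|^2\dd t .
\]
When $\langle\psi\rangle=0$, the difference $\mu_t(\psi)-\nu_t(\psi)$ is independent of $t$, and this is the definition used in \cite{Huang}.

Let $\mathcal B$ be the union of the set of cuspidal automorphic representations of level one (Maass or holomorphic), with counting measure, and the real line, with Lebesgue measure. Each $\phi\in\mathcal B$ has Hecke eigenvalues $\lambda_\phi(n)$ and an L-function $L(s,\phi)$. The point $u\in\R$ stands for the Eisenstein series at $\frac12+iu$, so that
\[
 \lambda_u(n)=\sum_{ad=n}(a/d)^{iu},\qquad L(s,u)=\zeta(s+iu)\zeta(s-iu).
\]
The classical variance of an observable $\psi$ of mean zero is $\int_\R\int\psi(ga(e^r))\psi(g)\dd g\dd r$. Let $V_\psi(\phi)$ be its spectral density after $\psi$ has been symmetrized under the reflection $z\mapsto-\bar z$; the precise definition is \eqref{eq:VP}. Define
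\begin{gather}
 C(\phi)=12\log2\prod_p\Big(1+\frac4{p^2}-\frac2{p^3}+\frac1{p^4}
 -\frac{4\lambda_\phi(p)(1+p^{-2})}{p^{1/2}(p+1)}+\frac{2\lambda_\phi(p)^2}{p^2(p+1)}\Big),\label{eq:C}\\
 Q(\psi)=\int_{\mathcal B}C(\phi)L(\hf,\phi)^2\,V_\psi(\phi)\dd\phi .\label{eq:Q}
\end{gather}
We have $C(\phi)\asymp1$ (see \S\ref{sec:diag}). For a function $\psi$ on $\X$, formula \eqref{eq:Q} reads
\begin{multline}\label{eq:QX}
 Q(\psi)=\sum_{\phi}C(\phi)L(\hf,\phi)^2V(t_\phi)|\langle\psi,\phi\rangle|^2\\
 +\frac1{4\pi}\int_\R C(u)|\zeta(\hf+iu)|^4V(u)|\langle\psi,E(\cdot,\hf+iu)\rangle|^2\dd u .
\end{multline}
Here $\phi$ runs over an orthonormal basis of even Hecke--Maass cusp forms, with Laplace eigenvalues $\frac14+t_\phi^2$, and
$V(u)=|\Gamma(\frac14+\frac{iu}2)|^4/(2\pi|\Gamma(\frac12+iu)|^2)$.
Our main results are the following two theorems.

\begin{theorem}\label{thm:QV}
Let $\psi\in\mathcal S$. There is a constant $Q'(\psi)$ such that, for every $A>0$,
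\begin{equation}\label{eq:main}
 \int_T^{2T}|\nu_t(\psi)|^2\dd t=Q(\psi)\log T+Q'(\psi)+O_{\psi,A}\big((\log T)^{-A}\big).
\end{equation}
In particular $Q_E(\psi)=Q(\psi)$. If $\psi$ is cuspidal, the error term is $O_\psi(T^{-\delta})$ with an absolute $\delta>0$. If $\zeta(s)$ has no zeros in some half-plane $\Re s>\sigma_0$ with $\sigma_0<1$, the error term is $O_\psi(T^{-\delta})$ for all $\psi\in\mathcal S$, with $\delta=\delta(\sigma_0)>0$.
\end{theorem}

\begin{theorem}\label{thm:rough}
Define $Q(\psi)$ by \eqref{eq:QX}.
\begin{enumerate}
\item[(i)] If $\alpha>1/4$, then \eqref{eq:main} holds for every $\psi\in C_c^\alpha(\X)$.
\item[(ii)] If $\psi\in BV_c(\X)$, then
\[
 \int_T^{2T}|\nu_t(\psi)|^2\dd t=Q(\psi)\log T+O_{\psi,\eps}\big((\log T)^{1/2+\eps}\big).
\]
\item[(iii)] There exists $\psi\in C_c^{1/4}(\X)$ such that
\[
 \limsup_{T\to\infty}\frac1{\log T}\int_T^{2T}|\nu_t(\psi)|^2\dd t=\infty .
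\]
\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of \cite{Huang} is the identity $Q_E(\psi)=Q(\psi)$ for finite linear combinations of Hecke--Maass cusp forms. Theorem \ref{thm:rough}(ii) gives, for example, the variance of the mass of $|E(z,\frac12+it)|^2$ in a fixed ball.
\end{remark}

\begin{remark}
The hypothesis in the last sentence of Theorem \ref{thm:QV} is asserted, with $\sigma_0=7/8$, in the recent preprint \cite{OAI}. Granting that result, the power saving holds on all of $\mathcal S$. Nothing else in this paper depends on it. We have not tried to optimize $\delta$.
\end{remark}

\medskip

For cusp forms in place of Eisenstein series, the quantum variance was found by Luo--Sarnak \cite{LS04}, on the phase space by Sarnak--Zhao \cite{SZ}, and on compact arithmetic quotients by Nelson \cite{Nelson}. There the classical variance is corrected by the first power of $L(\frac12,\phi)$. The classical variance itself was diagonalized by Luo--Rudnick--Sarnak \cite{LRS}. For Eisenstein series, Chatzakos--Darreye--Kaneko \cite{CDK} extended Huang's theorem to $\mathrm{GL}(n)$, for test functions induced from a Hecke--Maass cusp form. Upper bounds for related variances are given in \cite{CFR,HL}.

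\medskip

Our proof of Theorem \ref{thm:QV} follows the plan of \cite{Huang}: we replace $1/\zeta(1+2it)$ by a Dirichlet polynomial and evaluate a twisted second moment. We apply this plan to a superposition of L-functions over the whole spectrum. The weight on the continuous spectrum vanishes at $u=0$, and for this reason there are no off-diagonal main terms.

For Theorem \ref{thm:rough} we express the coefficients of the superposition as integrals of $\psi$ along the geodesics $\Re z=b/d$, and we combine this with the spectral large sieve. The geodesics with $d\le N$ have total length about $N^2\log N$ in a compact set. An $\alpha$-H\"older function can vanish on all of them and still have mean $(N^2\log N)^{-\alpha}$. This produces a variance of size $N(\log N)^2(N^2\log N)^{-2\alpha}$, which explains the exponent $1/4$.

\section{Preliminaries}

The constants $\eps>0$ (arbitrarily small), $A$ (arbitrarily large) and $c>0$ may change from line to line. A quantity is negligible if it is $O_A(T^{-A})$, and $n\sim N$ means $N\le n<2N$. We put $\dx y=\dd y/|y|$ and
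\[
 \|F\|_T=\Big(\int_T^{2T}|F(t)|^2\dd t\Big)^{1/2}.
\]
We fix a smooth function $v:\R\to[0,1]$ that is even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We write $S(\psi)$ for a continuous seminorm on $\mathcal S$, which may also change from line to line.

\subsection{The spectral decomposition}
For $\phi\in\mathcal B$, write the Casimir eigenvalue as $\frac14+t_\phi^2$ and put $|\phi|=2+|t_\phi|$. The set $\{|\phi|\le X\}$ has measure $O(X^2)$. For $\psi\in\mathcal S$ we have $\psi=\langle\psi\rangle+\int_{\mathcal B}\psi_\phi\dd\phi$, where $\psi_\phi$ is the orthogonal projection if $\phi$ is cuspidal, and
\[
 \psi_u=\frac1{4\pi}\sum_k\langle\psi,E_k(\cdot,\hf+iu)\rangle E_k(\cdot,\hf+iu).
\]
Each $\psi_\phi$ is real, and $\psi_u=\psi_{-u}$. For $n\ne0$, the $n$-th Fourier coefficient of $x\mapsto\psi_\phi(n(x)a(y))$ is $\lambda_\phi(|n|)|n|^{-1/2}W_\phi(ny)$, where $W_\phi(-y)=\overline{W_\phi(y)}$. In our normalization, Plancherel's formula (see \cite[\S\S2--3]{BH}) is
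\begin{gather*}
 \|\psi-\langle\psi\rangle\|_2^2=\int_{\mathcal B}\kappa(\phi)\int_{\R^\times}|W_\phi(y)|^2\dx y\dd\phi,\\
 \kappa(\phi)=\tfrac2\pi L(1,\Sym^2\phi)\quad(\phi\text{ cuspidal}),\qquad\kappa(u)=4|\zeta(1+2iu)|^2,
\end{gather*}
and $\kappa(\phi)\gg|\phi|^{-\eps}$. The geodesic flow acts on $W_\phi$ by dilation, and the reflection acts by $y\mapsto-y$. Accordingly we set
\begin{equation}\label{eq:VP}
 V_\psi(\phi)=\frac{\kappa(\phi)}2\Big(\int_{\R^\times}W_\phi(y)\dx y\Big)^2,\qquad
 P_\psi(\phi)=L(\hf,\phi)\int_{\R^\times}W_\phi(y)\dx y .
\end{equation}
Then $P_\psi$ is real, and $Q(\psi)=Q[P_\psi]$ with
\[
 Q[P]=\frac12\int_{\mathcal B}C(\phi)\kappa(\phi)P(\phi)^2\dd\phi .
\]

Suppose that $\psi$ is a function on $\X$. Put $\hat\psi(\phi)=\langle\psi,\phi\rangle$ for an $L^2$-normalized Maass form $\phi$, and $\hat\psi(u)=(4\pi)^{-1/2}\langle\psi,E(\cdot,\frac12+iu)\rangle$. Only even Maass forms and Eisenstein series contribute to \eqref{eq:VP}, and for them $W_\phi$ is a multiple of $|y|^{1/2}K_{it_\phi}(2\pi|y|)$. The Mellin transforms of $K_{it}$ and $K_{it}^2$ give $V_\psi(\phi)=V(t_\phi)|\hat\psi(\phi)|^2$. This proves \eqref{eq:QX}, and also
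\begin{equation}\label{eq:Pbound}
 P_\psi(\phi)\ll|\phi|^{-1/2+\eps}|L(\hf,\phi)\hat\psi(\phi)| .
\end{equation}

\subsection{Eisenstein series}
The constant term of $E_k(g,s)$ is $e^{2ik\theta}(y^s+\mathfrak c_k(s)y^{1-s})$, where
\[
 \mathfrak c_k(s)=\frac{\xi(2s-1)}{\xi(2s)}\prod_{0\le j<|k|}\frac{1-s+j}{s+j}.
\]
The function $(s-1)\zeta(2s)E_k(g,s)$ is entire. By the functional equation and the Phragm\'en--Lindel\"of principle, it is polynomially bounded in $k$, $s$ and the height of $g$ for $0\le\Re s\le2$. Integrating by parts with the Casimir operator and $\partial_\theta$, we find that in this strip
\begin{equation}\label{eq:Edecay}
 (s-1)\zeta(2s)\int\psi E_k(\cdot,s)\dd g\ll S(\psi)(1+|k|+|s|)^{-A}.
\end{equation}
Hence the Sobolev norms of all $\psi_\phi$ are $O(S(\psi))$. The bounds for Whittaker functions in \cite[\S2.3 and \S3]{BH} then give
\begin{equation}\label{eq:W}
 |W_\phi(y)|+|yW_\phi'(y)|\ll S(\psi)|\phi|^{-A}\min(|y|^{1/3},|y|^{-A}).
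\end{equation}

\begin{lemma}\label{lem:cont}
For $\psi\in\mathcal S$, the function $\zeta(1+2iu)\zeta(1-2iu)P_\psi(u)$ extends holomorphically to $|\Im u|\le1/4$, where it is $O(S(\psi)(1+|u|)^{-A})$. In particular $P_\psi(0)=0$.
\end{lemma}

\begin{proof}
Put $s=\frac12+iu$. The Whittaker function of $E_k(\cdot,s)$ is $\zeta(2s)^{-1}|y|^{1-s}\hat f_k(y)$, where $\hat f_k$ is the Fourier transform of $f_k(x)=(1+x^2)^{-s}(\frac{x-i}{x+i})^k$. Tate's local functional equation gives
\[
 \int_{\R^\times}\hat f_k(y)|y|^{1-s}\dx y=\frac{\zeta(s)}{\zeta(1-s)}I_k(s),\qquad I_k(s)=\int_{\R^\times}f_k(x)|x|^s\dx x ,
\]
first for $\frac12<\Re s<1$ and then by continuation. The function $I_k$ is holomorphic and bounded for $\frac14\le\Re s\le\frac34$, uniformly in $k$. Since $L(\frac12,u)=\zeta(s)\zeta(1-s)$, we get
\[
 \zeta(2s)\zeta(2-2s)P_\psi(u)=\frac{\zeta(s)^2}{4\pi}\sum_kI_k(s)\,\zeta(2-2s)\int\psi E_{-k}(\cdot,1-s)\dd g .
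\]
Now apply \eqref{eq:Edecay}.
\end{proof}

\subsection{The Riemann zeta function}
Fix a small $\eta>0$ and put
\[
 \mathcal M(t)=\sum_k\frac{\mu(k)}{k^{1+2it}}\,v(k/T^\eta).
\]
Both $\mathcal M(t)$ and $1/\zeta(1+2it)$ are $O(\log T)$ for $t\asymp T$.

\begin{lemma}\label{lem:zeta}
For $t\in[T/2,3T]$ outside a set of measure $O(T^{1/25})$, we have
\[
 1/\zeta(1+2it)=\mathcal M(t)+O(T^{-\eta/300}).
\]
Moreover $\int_T^{2T}|\zeta(1+2it)|^{-4}\dd t\ll T$.
\end{lemma}

\begin{proof}
By Ingham's density theorem \cite[Theorem 9.19(B)]{Tit}, there are $O(T^{0.03})$ zeros with real part at least $0.99$ and height at most $7T$. Discard those $t$ for which $2t$ is within $T^{0.01}$ of the ordinate of such a zero. For the other $t$, the Borel--Carath\'eodory and three circles theorems give $1/\zeta(s)\ll T^\eps$ for $\Re s\ge0.995$ and $|\Im s-2t|\le\frac12T^{0.01}$, as in \cite[\S14.2]{Tit}. Write $\mathcal M(t)$ as the Mellin integral of $\tilde v(z)T^{\eta z}/\zeta(1+2it+z)$, truncate it, and move it to $\Re z=-0.005$. This proves the first claim. The second follows from the mean value theorem for the Dirichlet polynomial $\mathcal M(t)^2$.
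\end{proof}

\subsection{Hecke L-functions}
By Jutila--Motohashi \cite[(1.1), (1.2)]{JM} and Weyl's bound for $\zeta$,
\begin{equation}\label{eq:weyl}
 L(\hf+i\tau,\phi)\ll(|\phi|+|\tau|)^{1/3+\eps}.
\end{equation}
In particular \eqref{eq:QX} satisfies $Q(\psi)\ll\|\psi\|_2^2$. The Hecke relations, the bound $\lambda_\phi(n)\ll n^{7/64+\eps}$ \cite[Appendix 2]{Kim} and Iwaniec's uniform Rankin--Selberg bound (see \cite[\S2.1]{BH}) give
\begin{equation}\label{eq:RS}
 \sum_{n\le N}\lambda_\phi(kn)^2\ll k^{1/4}N(N|\phi|)^\eps .
\end{equation}
The approximate functional equation \cite[\S5.2]{IK} and the mean value theorem then give, for $T,\Delta\ge1$,
\begin{equation}\label{eq:second}
\begin{split}
 \int_{|\tau|\le T}|L(\hf+i\tau,\phi)|^2\dd\tau&\ll(T+|\phi|)^{1+\eps},\\
 \int_{|\tau-t_\phi|\le\Delta}|L(\hf+i\tau,\phi)|^2\dd\tau&\ll\big(\Delta(\Delta+|\phi|)\big)^{1/2+\eps}\qquad(t_\phi\in\R).
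\end{split}
\end{equation}
In the second range the analytic conductor is $O(\Delta(\Delta+|\phi|))$.

\begin{lemma}\label{lem:AFE}
Let $t\asymp T$ and $U_t(y)=\frac1{2\pi i}\int_{(2)}(t^2/\pi^2y)^ze^{z^2}\frac{\dd z}z$. For $\phi,\phi'\in\mathcal B$,
\begin{multline}\label{eq:AFE2}
 L(\hf+2it,\phi)L(\hf-2it,\phi')\\
 =\sum_{m,n}\frac{\lambda_\phi(m)\lambda_{\phi'}(n)}{\sqrt{mn}}\sum_\pm\Big(\frac nm\Big)^{\pm2it}U_t(mn)
 +O\big((|\phi||\phi'|)^{O(1)}T^{-1/4}\big),
\end{multline}
\begin{equation}\label{eq:AFE1}
 L(\hf+2it,\phi)=\sum_n\frac{\lambda_\phi(n)}{n^{1/2+2it}}v(n/T^3)+O(|\phi|^{O(1)}T^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Both formulas are trivial unless $|\phi|,|\phi'|\le T^{1/10}$. In that range the poles met below, other than $z=0$, have negligible residues. For bounded $\Re z$ and $|z|\le T^{1/10}$, the functional equation and Stirling's formula give
\[
 L(\hf\pm2it+z,\phi)=\pm i\Big(\frac t{\pi e}\Big)^{\mp4it}\Big(\frac t\pi\Big)^{-2z}
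 \Big(1+O\Big(\frac{(|\phi|+|z|)^2}T\Big)\Big)L(\hf\mp2it-z,\phi).
\]
The leading factor does not depend on $\phi$, because the root number cancels the phase coming from the real parts of the gamma shifts. Now integrate
\[
 L(\hf+2it+z,\phi)L(\hf-2it+z,\phi')(t/\pi)^{2z}e^{z^2}/z
\]
over $\Re z=2$, move to $\Re z=-\eps$, and use the last formula and \eqref{eq:weyl}. This proves \eqref{eq:AFE2}. For \eqref{eq:AFE1}, write the sum as a Mellin integral of $L(\frac12+2it+z,\phi)$ and move to $\Re z=-1$.
\end{proof}

We also need Jutila's spectral large sieve \cite{JutLS}. For $1\le\Delta\le X$, with $\phi$ running over Hecke--Maass cusp forms, it states that
\begin{equation}\label{eq:LS}
 \sum_{X\le|\phi|\le X+\Delta}\Big|\sum_{n\le N}c_n\lambda_\phi(n)\Big|^2\ll(XN)^\eps(X\Delta+N)\sum_n|c_n|^2 .
\end{equation}
Here the harmonic weights have been removed by means of $L(1,\Sym^2\phi)\ll|\phi|^\eps$.

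\begin{lemma}\label{lem:LS}
With $\phi$ running over Hecke--Maass cusp forms, we have
\[
 \sum_{|\phi|\sim X}L(\hf,\phi)^2\Big|\sum_{n\le N}c_n\lambda_\phi(n)\Big|^2\ll(XN)^\eps(X^2+XN)\sum_n|c_n|^2
\]
and $\sum_{|\phi|\sim X}L(\frac12,\phi)^4\ll X^{2+\eps}$.
\end{lemma}

\begin{proof}
The approximate functional equation gives
\[
 L(\hf,\phi)^2\ll1+X^\eps\int_\R e^{-y^2/2}\Big|\sum_{m\le X^{1+\eps}}\frac{\lambda_\phi(m)}{m^{1/2+\eps+iy}}\Big|^2\dd y .
\]
Multiply the two Dirichlet polynomials using $\lambda_\phi(m)\lambda_\phi(n)=\sum_{d\mid(m,n)}\lambda_\phi(mn/d^2)$. By \eqref{eq:LS}, the terms with a given $d$ have $\ell^2$-norm over $\phi$ at most
\[
 (XN)^\eps(X^2+XN)^{1/2}d^{-1/2}\Big(\sum_n|c_{dn}|^2\Big)^{1/2}.
\]
Summing over $d$ by Cauchy--Schwarz proves the first bound. The second follows from the first and one more use of the approximate functional equation.
\end{proof}

\section{Quantum variance: setup}\label{sec:setup}

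For a real function $P$ on $\mathcal B$ with sufficient decay, put
\[
 a_n=\int_{\mathcal B}P(\phi)\lambda_\phi(n)\dd\phi,\qquad
 \mathcal L(t)=\int_{\mathcal B}P(\phi)L(\hf+2it,\phi)\dd\phi,
\]
\[
 \nu_t[P]=e^{-i\pi/4}\sqrt{\frac\pi t}\Big(\frac t{\pi e}\Big)^{2it}\frac{\mathcal L(t)}{|\zeta(1+2it)|^2}.
\]

\begin{lemma}\label{lem:formula}
For $\psi\in\mathcal S$ and $t\ge1$ we have $\nu_t(\psi)=\nu_t[P_\psi]+O(S(\psi)/t)$.
\end{lemma}

\begin{proof}
Write $s=\frac12+it$, $\mathfrak c_k=\mathfrak c_k(s)$, $\Phi_k=E_k(\cdot,s)\overline{E(\cdot,s)}$ and
\[
 \mathcal E_k=(1+\mathfrak c_k\bar{\mathfrak c}_0)E_k^\flat+\bar{\mathfrak c}_0E_k(\cdot,1+2it)+\mathfrak c_kE_k(\cdot,1-2it).
\]
Comparing constant terms, we see that $\Phi_k-\mathcal E_k=O_{k,t}(\log y)$ in the cusp. So Parseval's formula applies to $\int\psi(\Phi_k-\mathcal E_k)\dd g$. The integral of $\Phi_k-\mathcal E_k$ vanishes for $k\neq0$. For $k=0$, the Maass--Selberg relation shows that it equals $-\mathfrak c_0'(s)/\mathfrak c_0(s)=4\Re\frac{\xi'}\xi(1+2it)$.

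The other spectral coefficients are given by Zagier's regularization \cite{Zag} (see \cite[\S\S4.3--4.4]{MV} for arbitrary weights). The regularized integral of a product of two Eisenstein series is zero. The regularized integral of $\psi_\phi\Phi_k$ is found by unfolding $E_k$, omitting the product of the two constant terms, and continuing analytically. The $n$-th Fourier coefficient of $\overline{E(z,s)}$ is $2\xi(1-2it)^{-1}\lambda_t(|n|)\sqrt yK_{it}(2\pi|n|y)$, and
\[
 \sum_n\lambda_\phi(n)\lambda_t(n)n^{-w}=L(w+it,\phi)L(w-it,\phi)/\zeta(2w).
\]
Summing over $k$, we obtain
\begin{multline}\label{eq:exact}
 \mu_t(\psi)=4\langle\psi\rangle\Re\frac{\xi'}\xi(1+2it)+\sum_k\int\psi\mathcal E_k\dd g\\
 +\int_{\mathcal B}\frac{L(\hf,\phi)L(\hf+2it,\phi)}{\zeta(1+2it)\xi(1-2it)}
 \int_{\R^\times}2W_\phi(y)K_{it}(2\pi|y|)|y|^{it}\dx y\dd\phi .
\end{multline}
Since $\mathfrak c_k\bar{\mathfrak c}_0=(-1)^k+O(k^2/t)$, the sum over $k$ is $b(\psi)+O(S(\psi)/t)$ by \eqref{eq:Edecay}. Next, for $y>0$,
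\[
 2K_{it}(2\pi y)=\Gamma(it)(\pi y)^{-it}+\Gamma(-it)(\pi y)^{it}+O\big(|\Gamma(it)|(y^2+y^4)/t\big).
\]
This follows from the power series if $y^2\le t$, and from $K_{it}(2\pi y)\ll e^{-\pi t/2}$ otherwise. By \eqref{eq:W} and one integration by parts, the $y$-integral in \eqref{eq:exact} is
\[
 \pi^{-it}\Gamma(it)\Big(\int_{\R^\times}W_\phi(y)\dx y+O\big(S(\psi)|\phi|^{-A}t^{-1}\big)\Big).
\]
Stirling's formula and \eqref{eq:weyl} finish the proof.
\end{proof}

Fix a large absolute constant $B\in\mathbb N$. We call $P:\mathcal B\to\R$ \emph{admissible} if its restriction to $\R$ is even, vanishes at $0$ and extends holomorphically to $|\Im u|\le1/2$, and if
\[
 \|P\|=\sup_{\phi\ \mathrm{cuspidal}}|\phi|^B|P(\phi)|+\sup_{|\Im u|\le1/2}(2+|u|)^B|P(u)|<\infty .
\]

\begin{proposition}\label{prop:mean}
There is an absolute $\delta\in(0,1)$ such that for every admissible $P$, with some constant $Q'[P]$ and all $T\ge2$,
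\begin{gather}
 \|\nu_t[P]\|_T^2=Q[P]\log T+Q'[P]+O(\|P\|^2T^{-\delta}),\label{eq:mean2}\\
 \int_T^{2T}\nu_t[P]\dd t\ll\|P\|T^{1/2-\delta}.\label{eq:mean1}
\end{gather}
\end{proposition}

The proof occupies the rest of this section and \S\S\ref{sec:diag}--\ref{sec:EV}. We assume $\|P\|=1$. Exponents written $O(1)$ do not depend on $\eta$.

Let $0\le w\le1$ be smooth with $w^{(j)}\ll T^{(\eta-1)j}$, and equal to the indicator function of $[T,2T]$ except within $T^{1-\eta}$ of the endpoints. Since $w$ can be a majorant or a minorant, it suffices to prove \eqref{eq:mean2} for $\int w|\nu_t[P]|^2\dd t$. By \eqref{eq:weyl} and \eqref{eq:second},
\begin{equation}\label{eq:Lbounds}
 \mathcal L(t)\ll T^{1/3+\eps}\quad(t\asymp T),\qquad\int_{T/2}^{3T}|\mathcal L(t)|^2\dd t\ll T^{1+\eps}.
\end{equation}
So Lemma \ref{lem:zeta} lets us replace $|\zeta(1+2it)|^{-4}$ by $|\mathcal M(t)|^4$, with an error $O(T^{-\eta/400})$. Write $\mathcal M(t)^2=\sum_k\beta_T(k)k^{-1-2it}$. Then $\beta_T$ is bounded by the divisor function, is supported on $k\le4T^{2\eta}$, and equals $\beta=\mu*\mu$ for $k\le T^\eta$. By \eqref{eq:AFE2},
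\begin{multline}\label{eq:DO}
 \int w|\nu_t[P]|^2\dd t\\=2\pi\sum_{k,\ell,m,n}\frac{\beta_T(k)\beta_T(\ell)a_ma_n}{k\ell\sqrt{mn}}
 \int w(t)\Big(\frac{\ell n}{km}\Big)^{2it}U_t(mn)\frac{\dd t}t+O(T^{-\eta/400}).
\end{multline}
Let $\mathcal D$ be the contribution of $km=\ell n$, and $\mathcal O$ that of $km\ne\ell n$.

\section{Diagonal terms}\label{sec:diag}

Write $k=dk'$ and $\ell=d\ell'$ with $(k',\ell')=1$, so that $m=\ell'j$ and $n=k'j$. By \eqref{eq:RS}, the sum over $m,n$ is $O(T^\eps(k'\ell')^{-3/8})$. Replacing $\beta_T$ by $\beta$ therefore costs $O(T^{-\eta/3})$, and
\begin{equation}\label{eq:Dint}
 \mathcal D=2\pi\int w(t)\frac1{2\pi i}\int_{(1)}D(2z)\Big(\frac t\pi\Big)^{2z}e^{z^2}\frac{\dd z}z\frac{\dd t}t+O(T^{-\eta/3}),
\end{equation}
where
\begin{align*}
 D(z)&=\sum_{km=\ell n}\frac{\beta(k)\beta(\ell)a_ma_n}{k\ell(mn)^{(1+z)/2}}\\
 &=\iint P(\phi)P(\phi')\frac{L(1+z,\phi\times\phi')}{\zeta(2+2z)}H_{\phi,\phi'}(z)\dd\phi\dd\phi' .
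\end{align*}
The Euler product $H_{\phi,\phi'}$ is the one in \cite[Appendix A]{Huang}, and we compute it as follows. Put $x=p^{-1-z}$ and
\[
 b_j=\sum_{i\ge0}\lambda_\phi(p^{i+j})\lambda_{\phi'}(p^i)x^i\Big/\sum_{i\ge0}\lambda_\phi(p^i)\lambda_{\phi'}(p^i)x^i,
\]
and define $b_j'$ by exchanging $\phi$ and $\phi'$. The Hecke relations give $b_1=\lambda_\phi(p)-xb_1'$, hence $b_1=(\lambda_\phi(p)-x\lambda_{\phi'}(p))/(1-x^2)$, and also $b_2=\lambda_\phi(p)b_1-1$. Since $\sum_j\beta(p^j)Y^j=(1-Y)^2$, the factor of $H_{\phi,\phi'}(z)$ at $p$ is
\[
 1+\frac4{p^2}+\frac1{p^4}-\frac2p\Big(1+\frac1{p^2}\Big)p^{-(1+z)/2}(b_1+b_1')+\frac{x}{p^2}(b_2+b_2').
\]
Thus $H_{\phi,\phi'}(z)$ is holomorphic and uniformly bounded for $\Re z\ge-1/10$. This remains true when the Eisenstein parameters have imaginary parts at most $1/10$ in absolute value.

Comparing with \eqref{eq:C}, we have $C(\phi)=12\log2\cdot H_{\phi,\phi}(0)$. The factor of $H_{\phi,\phi}(0)$ at $p$ is the mean of $|1-e^{i\theta}/p|^4$ for the probability measure proportional to $|\sum_j\lambda_\phi(p^j)p^{-j/2}e^{ij\theta}|^2\dd\theta$. It is therefore at least $(1-1/p)^4$. It is also $1+O(p^{-4/3})$, and so $C(\phi)\asymp1$.

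\begin{lemma}\label{lem:D}
The function $D(z)$ continues to $\Re z\ge-1/20$ with polynomial growth, uniformly in $P$. Its only possible pole there is a simple pole at $z=0$, with residue
\[
 R=\frac3\pi\int_{\mathcal B}\kappa(\phi)H_{\phi,\phi}(0)P(\phi)^2\dd\phi .
\]
\end{lemma}

\begin{proof}
If $\phi$ or $\phi'$ is cuspidal, then $L(1+z,\phi\times\phi')$ is entire, except for a simple pole at $z=0$ with residue $L(1,\Sym^2\phi)$ when $\phi=\phi'$. By convexity it is polynomially bounded in $z$, $|\phi|$ and $|\phi'|$. This gives the cuspidal part of $R$.

If $\phi=u$ and $\phi'=u'$, the L-function is $\prod_{\pm,\pm}\zeta(1+z\pm iu\pm iu')$. For $0<\Re z<1/10$, move $u'$ to the line $\Im u'=1/10$. The new double integral is holomorphic for $|\Re z|<1/10$. The poles at $u'=iz\mp u$ contribute equally, and together they give
\[
 \frac{4\pi\zeta(1+2z)}{\zeta(2+2z)}\int_\R P(u)\zeta(1-2iu)\,P(iz-u)\zeta(1+2z+2iu)\,H_{u,iz-u}(z)\dd u .
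\]
Because $P(0)=0$, the integral is holomorphic for $|\Re z|<1/10$. The residue at $z=0$ is $\frac{12}\pi\int|\zeta(1+2iu)|^2H_{u,u}(0)P(u)^2\dd u$, which is the continuous part of $R$.
\end{proof}

Move the contour in \eqref{eq:Dint} to $\Re z=-1/40$. The inner integral, with its factor $1/2\pi i$, is $R\log t+R'+O(T^{-1/20})$, where $R'=O(1)$ depends only on $P$. Since $2\pi R\log2=Q[P]$, we conclude that
\begin{equation}\label{eq:Dfinal}
 \mathcal D=Q[P]\log T+Q'[P]+O(T^{-\eta/3}).
\end{equation}

\section{Off-diagonal terms}

\subsection{Exponential sums}
The next lemma shows that the $a_n$ behave like the coefficients of a cusp form. For a smooth function $F$ supported in $[1,2]$, let $\|F\|$ be its $C^{2003}$ norm.

\begin{lemma}\label{lem:exp}
Let $N\ge2$ and $\Sigma(x)=\sum_na_nF(n/N)e(nx)$.
\begin{enumerate}
\item[(i)] Let $\sigma\in\{1/100,1,1000\}$, $q\ge1$ and $y\in\R$. There are numbers $c_r$ such that $\Sigma(d/q+y)=\sum_{r\in\Z}c_re(r\bar d/q)$ for all $d$ prime to $q$, and
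\[
 \sum_r|c_r|\ll\|F\|\Big(N^{1/2}+q\,(q^2/N)^\sigma(1+N|y|)^{2\sigma+3}\Big).
\]
\item[(ii)] We have $\Sigma(x)\ll\|F\|N^{0.51}$ uniformly for $x\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use Voronoi summation in the following form (see \cite{Meu}, \cite[Chapter 4]{IK} and \cite[Lemma 3.7]{Mot}). The series $L(s,\phi,d/q)=\sum\lambda_\phi(n)e(nd/q)n^{-s}$ is entire for cuspidal $\phi$. For $\phi=u\ne0$ it has simple poles at $1\pm iu$ with residues $\zeta(1\pm2iu)q^{-1\mp2iu}$. In all cases
\[
 L(s,\phi,d/q)=q^{1-2s}\sum_\pm\gamma_\phi^\pm(s)L(1-s,\phi,\pm\bar d/q),
\]
where the gamma factors satisfy $\gamma_\phi^\pm(s)\ll(|\phi|+|s|)^{1+2\sigma}$ on $\Re s=-\sigma$.

Let $\tilde F(s)$ be the Mellin transform of $x\mapsto F(x)e(Nyx)$. On $\Re s=-\sigma$ we have $\tilde F(s)\ll\|F\|((1+N|y|)/(1+|s|))^{2\sigma+3}$. For each $\phi$, apply Mellin inversion, move to this line and expand the dual series, which converges absolutely by \eqref{eq:RS}. Integrating against $P$ gives the terms $r\ne0$, with the stated bound. The poles give
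\[
 c_0=2\int_\R P(u)\zeta(1+2iu)q^{-1-2iu}N^{1+iu}\tilde F(1+iu)\dd u .
\]
The integrand is holomorphic since $P(0)=0$. Moving to $\Im u=1/2$ shows that $c_0\ll\|F\|N^{1/2}$.

(ii) Consider the unimodular lattice of vectors $(X_1,X_2)=(qN^{-1/2},N^{1/2}(qx-d))$ with $q,d\in\Z$. For a primitive vector with $X_1>0$, part (i) gives
\[
 \Sigma(x)\ll\|F\|N^{1/2}\big(1+X_1^{-2}(X_1+|X_2|)^{2\sigma+3}\big).
\]
If a shortest nonzero vector has length at most $N^{-1/1000}$, then it has $q\neq0$, so $|X_1|\ge N^{-1/2}$, and we take $\sigma=1000$. Otherwise both vectors of a reduced basis have length $O(N^{1/1000})$. One of them has $|X_1|\gg N^{-1/1000}$, and we take $\sigma=1$.
\end{proof}

\subsection{Reduction to shifted sums}
Put $Y=T^{5\eta}$ and $h=km-\ell n$. By the decay of $U_t$ and integration by parts in $t$, the terms of $\mathcal O$ are negligible unless $mn\le T^{2+\eta}$ and $|\log(\ell n/km)|\le T^{2\eta-1}$. After smooth dyadic partitions $m\asymp M$ and $n\asymp N$, we may therefore assume that
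\[
 1\le k,\ell,|h|\le Y,\qquad T/Y\le M,N\le TY .
\]
Fix $t,k,\ell,h$, and substitute $n=(km-h)/\ell$ in the weight $(mn)^{-1/2}(1-h/km)^{2it}U_t(mn)$. We find that $\mathcal O\ll Y^{O(1)}T^{-1}\max|\mathcal C|+T^{-1}$, where $\mathcal C$ runs over sums
\[
 \mathcal C=\sum_{km-\ell n=h}a_ma_nF_1(m/M)F_2(n/N),\qquad\|F_1\|,\|F_2\|\le1 .
\]

\subsection{Applying the circle method}
With $\Sigma_1,\Sigma_2$ as in Lemma \ref{lem:exp},
\[
 \mathcal C=\int_0^1\Sigma_1(kx)\Sigma_2(-\ell x)e(-hx)\dd x .
\]
Let $q$ run over the primes in $[Q_0/2,Q_0]$, where $Q_0=T^{3/5}$, and put $\Lambda=\sum_q(q-1)$. Define on $\R/\Z$
\[
 I(x)=\frac T{2\Lambda}\sum_q\sum_{d=1}^{q-1}\mathbf 1_{|x-d/q|\le1/T}.
\]
Jutila's circle method \cite{JutCM} gives $\int_0^1|1-I(x)|^2\dd x\ll TQ_0^{2+\eps}\Lambda^{-2}\ll T^{-1/5+\eps}$. By Lemma \ref{lem:exp}(ii), inserting $I(x)$ into the integral for $\mathcal C$ costs $O(Y^{O(1)}T^{0.92+\eps})$.

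In the new integral write $x=d/q+y$ with $|y|\le1/T$. Since $q\nmid k\ell h$, we can apply Lemma \ref{lem:exp}(i) with $\sigma=1/100$ to both sums. The sum over $d$ becomes a Kloosterman sum, which is at most $2\sqrt q$ by Weil's bound. The result is
\[
 \ll Y^{O(1)}\Lambda^{-1}\sum_qq^{5/2}(q^2/T)^{1/50}\ll Y^{O(1)}T^{0.91}.
\]
Hence $\mathcal O\ll Y^{O(1)}T^{-1/20}$. For small enough $\eta$, this bound, \eqref{eq:DO} and \eqref{eq:Dfinal} prove \eqref{eq:mean2}.

\section{The expected value}\label{sec:EV}

We prove \eqref{eq:mean1} by stationary phase, as in \cite[\S7]{Huang}. By \eqref{eq:Lbounds}, Lemma \ref{lem:zeta} and Cauchy--Schwarz, we may insert the weight $w$ and replace $|\zeta(1+2it)|^{-2}$ by $|\mathcal M(t)|^2$, with an error $O(T^{1/2-\eta/400})$. By \eqref{eq:AFE1}, it remains to bound, for $k,\ell\le2T^\eta$,
\[
 \sum_n\frac{a_n}{\sqrt n}v\Big(\frac n{T^3}\Big)\int w(t)e^{-i\pi/4}\sqrt{\frac\pi t}\Big(\frac t{et_n}\Big)^{2it}\dd t,\qquad t_n=\frac{\pi\ell n}k .
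\]
The integral is negligible unless $T/4\le t_n\le4T$. In that range it equals $\pi w(t_n)e(-\ell n/k)+O(T^{-1+O(\eta)})$; see \cite[\S8]{BKY}. By Lemma \ref{lem:exp}(ii), the sum over $n$ is $O(T^{0.01+O(\eta)})$. This proves \eqref{eq:mean1}, and with it Proposition \ref{prop:mean}.

\section{Smooth observables}

The function $P_\psi$ need not be admissible, because it may have poles at the zeros of $\zeta(1\pm2iu)$. We therefore approximate it. Let $\delta$ be as in Proposition \ref{prop:mean}.

\begin{lemma}\label{lem:transfer}
Let $\mathcal R(T)$ be one of $T^{-c}$, $(\log T)^{-A}$ and $(\log T)^\eps$, where $0<c<\delta/2$, $A>1$ and $0<\eps<1/2$. Suppose that for every large $T$ there is an admissible $P$ with
\[
 \|P\|\ll T^{\delta/4},\qquad Q[P]-Q(\psi)\ll\frac{\mathcal R(T)}{\log T},\qquad
 \sup_{T\le T'\le T^2}\|\nu_t(\psi)-\nu_t[P]\|_{T'}\ll\mathcal R(T).
\]
Then $\mathbb E(\psi;T)\ll T^{-1/2}\mathcal R(T)$, and for some constant $Q'(\psi)$,
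\[
 \|\nu_t(\psi)\|_T^2=Q(\psi)\log T+Q'(\psi)+O\big(\mathcal R(T)\sqrt{\log T}\big).
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:mean1} and Cauchy--Schwarz. For $T\le T'\le T^2$, formula \eqref{eq:mean2} gives
\[
 \|\nu_t[P]\|_{T'}^2-\|\nu_t[P]\|_T^2=Q(\psi)\log(T'/T)+O(\mathcal R(T)).
\]
Hence $\|\nu_t(\psi)\|_{T'}\le\|\nu_t(\psi)\|_T+O(\sqrt{\log T})$. Iterating along repeated squares, we get $\|\nu_t(\psi)\|_T\ll\sqrt{\log T}$. It follows that $f(T)=\|\nu_t(\psi)\|_T^2-Q(\psi)\log T$ satisfies
\[
 f(T')-f(T)\ll\mathcal R(T)\sqrt{\log T}\qquad(T\le T'\le T^2).
\]
In the first two cases, summing along $T,T^2,T^4,\dots$ shows that $f$ converges at the stated rate. In the third case, sum along $T^{1/2},T^{1/4},\dots$ and take $Q'(\psi)=0$.
\end{proof}

\begin{lemma}\label{lem:PW}
Let $\psi\in\mathcal S$ and $L\ge1$. There is an admissible $P$, equal to $P_\psi$ on the cuspidal spectrum, such that $\|P\|\ll e^LS(\psi)$ and
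\[
 Q[P-P_\psi]^{1/2}+\int_\R(1+|u|)|P(u)-P_\psi(u)|\dd u\ll_AS(\psi)L^{-A}.
\]
Here $S$ does not depend on $A$. If $\zeta(s)\ne0$ for $\Re s>\sigma_0$, with $\sigma_0<1$, then $L^{-A}$ may be replaced by $e^{-cL}$.
\end{lemma}

\begin{proof}
Every derivative of $1/\zeta(1+2iu)$ is $O((1+|u|)^\eps)$ on $\R$. By Lemma \ref{lem:cont} we can write $P_\psi(u)=\int_\R g(r)e^{iur}\dd r$, where $g$ is real and even and
\[
 g^{(j)}(r)\ll_AS(\psi)(1+|r|)^{-A}\qquad(0\le j\le B),
\]
with $S$ independent of $A$. If there is a zero-free half-plane, then $1/\zeta$ has at most polynomial growth in any smaller half-plane, and a shift of the contour gives $g^{(j)}(r)\ll S(\psi)e^{-c|r|}$. Put
\[
 P_1(u)=\int_\R g(r)v(r/L)e^{iur}\dd r,\qquad P(u)=P_1(u)-P_1(0)e^{-u^2}.
\]
Integration by parts and \eqref{eq:W} give $\|P\|\ll e^LS(\psi)$. In the same way, $P_1-P_\psi$ and its derivative are $O(S(\psi)L^{-A}(1+|u|)^{-3})$ on $\R$, with $e^{-cL}$ in place of $L^{-A}$ in the second case. Since $P_\psi(0)=0$, the same bounds hold for $P-P_\psi$. This difference vanishes at $0$, which compensates for the double pole of $\kappa(u)$. The lemma follows.
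\end{proof}

If $P$ is supported on the continuous spectrum, then Minkowski's inequality and the fourth moment of $\zeta$ give
\begin{equation}\label{eq:triv}
 \|\nu_t[P]\|_T\ll(\log T)^4\int_\R|P(u)|(1+|u|/T)\dd u .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:QV}, and of Theorem \ref{thm:EV} for $\psi\in\mathcal S$]
Take $P$ from Lemma \ref{lem:PW} with $L=\frac\delta8\log T$. Note that $Q[\cdot]^{1/2}$ is a seminorm. By Lemma \ref{lem:formula} and \eqref{eq:triv}, the hypotheses of Lemma \ref{lem:transfer} hold with $\mathcal R(T)=(\log T)^{-A}$ for every $A$. If there is a zero-free half-plane, they hold with $\mathcal R(T)=T^{-c}$. If $\psi$ is cuspidal, then $P_\psi$ is itself admissible, and they hold with $\mathcal R(T)=T^{-\delta/3}$.
\end{proof}

\section{Nonsmooth observables}

In this section $\chi$ is a real smooth function on $\X$ supported in a fixed compact set, on which implied constants may depend. Only even Maass forms and Eisenstein series occur, so $t_\phi$ is real. For $s\ge0$ put
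\[
 \|\chi\|_{(s)}^2=\|\chi\|_2^2+\int|\phi|^{2s}|\hat\chi(\phi)|^2\dd\phi .
\]
By \eqref{eq:Pbound} and the fourth moment of $\zeta$,
\begin{equation}\label{eq:contL1}
 \int_\R(1+|u|)^s|P_\chi(u)|\dd u\ll\|\chi\|_{(s+\eps)} .
\end{equation}

\subsection{Geodesic periods}
We use the coordinates $z=y(i+\sinh r)$ on $\mathbb H$. Then $r=r(z)$ is the signed distance from the imaginary axis, and the area element is $\cosh r\dd r\dx y$. Define
\[
 f_\phi(r)=\int_0^\infty\sqrt yK_{it_\phi}(2\pi y)\cos(2\pi y\sinh r)\dx y\Big/\int_0^\infty\sqrt yK_{it_\phi}(2\pi y)\dx y .
\]
This is a dilation invariant Laplace eigenfunction. Hence $g=f_\phi\sqrt{\cosh r}$ solves
\[
 g''+\big(t_\phi^2-\tfrac14\cosh^{-2}r\big)g=0,\qquad g(0)=1,\quad g'(0)=0 .
\]
Variation of constants and Gronwall's inequality give, uniformly in $r$ and $\phi$,
\begin{equation}\label{eq:f}
 f_\phi(r)=(\cosh r)^{-1/2}\cos(t_\phi r)+O(|\phi|^{-1}),\qquad f_\phi^{(j)}(r)\ll_j|\phi|^j .
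\end{equation}
Put
\[
 R_n(\chi;r)=\int P_\chi(\phi)\lambda_\phi(n)f_\phi(r)\dd\phi ,
\]
so that $R_n(\chi;0)$ is the coefficient $a_n$ attached to $P_\chi$. The Hecke operators are normalized by $T_n\chi(z)=n^{-1/2}\sum_{ad=n}\sum_{b\bmod d}\chi(\frac{az+b}d)$.

\begin{lemma}\label{lem:period}
We have
\begin{multline*}
 R_n(\chi;r)=\frac12\sum_\pm\int_0^\infty T_n\chi\big(y(i\pm\sinh r)\big)\dx y\\
 -\sum_{ad=n}\sqrt{\frac ad}\Big(b(\chi)+2\langle\chi\rangle\log\Big(\frac ad\cosh r\Big)\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Put $\mathcal E(\chi,s)=\int\chi E(\cdot,s)\dd g$, so that $\mathcal E(\chi,1+w)=\langle\chi\rangle/w+b(\chi)/2+O(w)$. For $\Re w>1/2$, the Fourier expansion of $\chi$ gives
\begin{multline*}
 \frac12\sum_\pm\int_0^\infty\chi\big(y(i\pm\sinh r)\big)y^w\dx y\\
 =\mathcal E(\chi,1+w)+\int L(\hf+w,\phi)\int_{\R^\times}W_\phi(y)\cos(2\pi y\sinh r)|y|^w\dx y\dd\phi ,
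\end{multline*}
where on the continuous spectrum
\[
 W_u(y)=\frac{\mathcal E(\chi,\frac12-iu)}{2\pi\,\xi(1+2iu)}|y|^{1/2}K_{iu}(2\pi|y|).
\]
The left side is entire in $w$. When $w$ crosses the line $\Re w=1/2$, the poles $iu=\pm(w-\frac12)$ of $L(\frac12+w,u)$ cross the $u$-contour. Their residues contribute equally. Since
\[
 \int_0^\infty y^{w-1/2}K_{w-1/2}(2\pi y)\cos(2\pi xy)\dd y=\tfrac14\pi^{-w}\Gamma(w)(1+x^2)^{-w},
\]
the right side acquires the additional term $(\cosh r)^{-2w}\mathcal E(\chi,1-w)$. Letting $w\to0$ proves the case $n=1$. For general $n$, apply this case to $T_n\chi$, using $P_{T_n\chi}=\lambda_\phi(n)P_\chi$ and $\mathcal E(T_n\chi,1+w)=\sum_{ad=n}(a/d)^{1/2+w}\mathcal E(\chi,1+w)$.
\end{proof}

\begin{lemma}\label{lem:R}
For $|r|\le2$ and $N\ge1$,
\[
 \frac1N\sum_{n\sim N}R_n(\chi;r)^2\ll N^\eps\min\Big(N\|\chi\|_\infty^2,\ N^{-1}\|\chi\|_{(1/2+\eps)}^2+\|\chi\|_{(\eps)}^2\Big).
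\]
\end{lemma}

\begin{proof}
We have $T_n\chi\ll n^{1/2+\eps}\|\chi\|_\infty$, and $T_n\chi(y(i\pm\sinh r))=0$ unless $n^{-1}\ll y\ll n$. So Lemma \ref{lem:period} gives $R_n(\chi;r)\ll n^{1/2+\eps}\|\chi\|_\infty$, which proves the first bound.

For the second, the continuous spectrum contributes $O(n^\eps\|\chi\|_{(\eps)})$ to $R_n$, by \eqref{eq:contL1}. By \eqref{eq:Pbound} and the dual form of Lemma \ref{lem:LS}, the cusp forms with $|\phi|\sim X$ give
\[
 \sum_{n\sim N}\Big|\sum_{|\phi|\sim X}P_\chi(\phi)\lambda_\phi(n)f_\phi(r)\Big|^2\ll(XN)^\eps(X+N)\sum_{|\phi|\sim X}|\hat\chi(\phi)|^2 .
\]
Now sum over dyadic $X$.
\end{proof}

\subsection{Separating the near and far terms}
Put $\epsilon_t=\pi^{-2it}\Gamma(\frac12+it)/\Gamma(\frac12-it)$ and
\[
 \gamma_\phi(z)=\frac{\sqrt\pi\prod_\pm\Gamma(\frac14+\frac{z\pm it_\phi}2)}{\Gamma(\frac{1+z}2)^2},\qquad
 Z_t(\phi)=\epsilon_t\gamma_\phi(2it)L(\hf+2it,\phi).
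\]
Evaluating the integral of two $K$-Bessel functions in \eqref{eq:exact}, we get
\begin{equation}\label{eq:exactX}
 \nu_t(\chi)=|\zeta(1+2it)|^{-2}\int P_\chi(\phi)Z_t(\phi)\dd\phi+2\Re\big(\bar{\mathfrak c}_0\,\mathcal E(\chi,1+2it)\big).
\end{equation}
The last term satisfies
\begin{equation}\label{eq:edge}
 \|\mathcal E(\chi,1+2it)\|_T\ll\|\chi\|_2 .
\end{equation}
Indeed, $\frac{s-1}{s+1}\mathcal E(\chi,s)$ is holomorphic and decays rapidly for $\frac12\le\Re s\le2$. Its $L^2$ norm on $\Re s=\frac12$ is $O(\|\chi\|_2)$ by Bessel's inequality. On $\Re s=2$, Plancherel's formula for the Mellin transform of the constant term of $\chi$ bounds the square of the norm by $O(\mathcal E(\chi^2,3))=O(\|\chi\|_2^2)$. The three lines theorem for $L^2$ norms gives \eqref{eq:edge}.

For $\Re z>0$ we have $\gamma_\phi(z)=\int_\R f_\phi(r)(\cosh r)^{-z}\dd r$. To see this, substitute $x=\sinh r$, use
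\[
 \int_\R(1+x^2)^{-s}\cos(2\pi xy)\dd x=\frac{2\pi^s}{\Gamma(s)}y^{s-1/2}K_{s-1/2}(2\pi y),
\]
and evaluate the same Bessel integral again. For real even functions $g_n$, define
\[
 \mathcal T_t(g)=2\Re\Big(\epsilon_t\sum_n\frac1{\sqrt n}\int_\R g_n(r)(n\cosh r)^{-2it}\Omega_t(n\cosh r)\dd r\Big),
\]
\[
 \Omega_t(x)=\frac1{2\pi i}\int_{(2)}(\pi x)^{-z}\frac{\Gamma(\frac{1+z}2+it)^2}{\Gamma(\frac12+it)^2}e^{z^2}\frac{\dd z}z .
\]
For $t\asymp T$ we have $x^j\Omega_t^{(j)}(x)\ll(1+x/T)^{-A}$ and $\Omega_t(x)=1+O((x/T)^{9/10})$. If $\phi$ is an even cusp form, then $\pi^{-z}\Gamma(\frac{1+z}2)^2\gamma_\phi(z)L(\frac12+z,\phi)$ is entire and even. The usual contour shift gives
\begin{equation}\label{eq:AFEr}
 Z_t(\phi)=\mathcal T_t\big(\lambda_\phi(n)f_\phi(r)\big).
\end{equation}
The advantage of this approximate functional equation is that $\Omega_t$ does not depend on $\phi$.

\begin{lemma}\label{lem:planch}
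Suppose that $g_n(r)$ is supported on $n\sim N$ and $|r|\le\rho_0$, where $T^{-1/2}\le\rho_0\ll T^\eps$. Then
\[
 \|\mathcal T_t(g)\|_T^2\ll T^{2\eps}\sup_{T^{-1/2}\le\rho\le2\rho_0}\frac{1+N\rho^2}{N\rho}\sum_{n\sim N}\int_{-\rho}^\rho g_n(r)^2\dd r .
\]
\end{lemma}

\begin{proof}
Move the contour in $\Omega_t$ to $\Re z=1/\log T$ and absorb $(n\cosh r)^{-z}$ into $g$. This removes $\Omega_t$ at the cost of a power of $\log T$. On $|r|\le\rho=T^{-1/2}$, apply Cauchy--Schwarz in $r$ and the mean value theorem in $n$. This gives the factor $\rho(T+N)/N=(1+N\rho^2)/N\rho$.

Split the remaining range into dyadic intervals $\rho/2\le r\le\rho$ and substitute $x=\log(n\cosh r)$. The sum becomes the Fourier transform of $x\mapsto\sum_nn^{-1/2}g_n(r)\coth r$. For each $x$, at most $O(1+N\rho^2)$ values of $n$ contribute. By Plancherel's formula and Cauchy--Schwarz, the square of the $L^2$ norm is
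\[
 \ll\frac{1+N\rho^2}N\sum_n\int_{\rho/2}^\rho|g_n(r)|^2\coth r\dd r .
\]
Finally, $\coth r\ll T^\eps/\rho$.
\end{proof}

Fix a small $\eps>0$, and let $N$ run over the powers of $2$ up to $T^{1+\eps}$. For cuspidal and Eisenstein $\phi$, define the near and far terms by
\[
 \mathcal N_{t,N}(\phi)=\mathcal T_t\big(\mathbf 1_{n\sim N}\lambda_\phi(n)f_\phi(r)v(r\sqrt N)\big),\qquad
 \mathcal F_t(\phi)=Z_t(\phi)-\sum_N\mathcal N_{t,N}(\phi).
\]
Write $\mathcal N_{t,N}[\chi]$ and $\mathcal F_t[\chi]$ for their integrals against $P_\chi$. Lemma \ref{lem:planch} gives
\begin{equation}\label{eq:near}
 \|\mathcal N_{t,N}[\chi]\|_T^2\ll T^{O(\eps)}\sup_{|r|\le2}\frac1N\sum_{n\sim N}R_n(\chi;r)^2 .
\end{equation}

\begin{lemma}\label{lem:far}
We have $\|\mathcal F_t[\chi]\|_T\ll T^{O(\eps)}\|\chi\|_{(1/4+\eps)}+T^{-A}\|\chi\|_{(2)}$.
\end{lemma}

\begin{proof}
By Stirling's formula, $|\gamma_\phi(2it)|^2\ll(T+|\phi|)^{-1/2}(1+|2t-|t_\phi||)^{-1/2}$. So \eqref{eq:second} gives $\|Z_t(\phi)\|_T\ll(T|\phi|)^\eps$. Together with Lemma \ref{lem:planch} and \eqref{eq:RS}, this shows that
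\begin{equation}\label{eq:single}
 \|\mathcal F_t(\phi)\|_T\ll T^{O(\eps)}|\phi|^{\eps/4}.
\end{equation}
Fix a dyadic range $|\phi|\sim X$, and let $h_X$ be the $L^2$ norm of $\hat\chi$ on it. It suffices to bound the contribution of this range by $T^{O(\eps)}X^{1/4+\eps/2}h_X+T^{-A}Xh_X$.

Call $\phi$ exceptional if it is an Eisenstein series or if $|L(\frac12,\phi)|>X^{1/4}$. By the fourth moments of $\zeta$ and of $L(\frac12,\phi)$, the integral of $L(\frac12,\phi)^2$ over the exceptional $\phi$ is $O(X^{3/2+\eps/4})$. By \eqref{eq:Pbound}, the integral of $|P_\chi|$ over them is $O(X^{1/4+\eps/4}h_X)$. So \eqref{eq:single} suffices for these $\phi$.

Let $\sum'$ denote the sum over the other $\phi$ in the range, and put
\[
 \Theta={\sum}'P_\chi(\phi)^2\ll X^{-1/2+\eps/2}h_X^2,\qquad R_n^*(r)={\sum}'P_\chi(\phi)\lambda_\phi(n)f_\phi(r).
\]
Put $\rho_1=T^\eps(X/T+T^{-1/2})$ if $X\le T^{1-2\eps}$, and $\rho_1=T^\eps$ otherwise. By \eqref{eq:AFEr}, up to an error that is negligible uniformly in $\phi$,
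\[
 \mathcal F_t(\phi)=\sum_N\mathcal T_t\big(\mathbf 1_{n\sim N}\lambda_\phi(n)f_\phi(r)(1-v(r\sqrt N))v(r/\rho_1)\big).
\]
If $\rho_1=T^\eps$, the last cutoff is justified by the decay of $\Omega_t$. Otherwise we integrate by parts on $|r|\ge\rho_1$. The phase has derivative $2t\tanh r$, so by \eqref{eq:f} each step gains a factor $(X+|r|^{-1})/(T\min(|r|,1))\ll T^{-\eps}$.

We claim that, for $T^{-1/2}\le\rho\ll T^\eps$,
\begin{equation}\label{eq:claim}
 \frac1{N\rho}\sum_{n\sim N}\int_{-\rho}^\rho R_n^*(r)^2\dd r\ll T^{O(\eps)}X^{\eps/2}\Big(\frac X{N\rho}+1\Big)\Theta .
\end{equation}
Insert \eqref{eq:f}. For each $r$, the dual form of \eqref{eq:LS} with $\Delta=X$ bounds the contribution of the term $O(|\phi|^{-1})$ by $(XN)^{\eps/2}\Theta$. For the main term we use Gallagher's inequality \cite{Gal},
\[
 \int_{-\rho}^\rho\Big|\sum_\phi x_\phi e^{\pm it_\phi r}\Big|^2\dd r\ll\rho^2\int_\R\Big|\sum_{\tau<t_\phi\le\tau+1/\rho}x_\phi\Big|^2\dd\tau ,
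\]
with $x_\phi=P_\chi(\phi)\lambda_\phi(n)$. Summing over $n$ by the dual form of \eqref{eq:LS} proves \eqref{eq:claim}.

Now apply Lemma \ref{lem:planch}. Only $\rho\ge N^{-1/2}$ matters, because of the factor $1-v(r\sqrt N)$. For each $N$, the square of the norm is therefore
\[
 \ll T^{O(\eps)}X^{\eps/2}(X\rho_1+N\rho_1^2)\Theta\ll T^{O(\eps)}X^{1+\eps/2}\Theta\ll T^{O(\eps)}X^{1/2+\eps}h_X^2 .\qedhere
\]
\end{proof}

\subsection{Functions of bounded variation}
For an indicator function, Lemma \ref{lem:R} is not strong enough when $N$ is small. In that range we count the geodesics that pass close to a given point.

\begin{lemma}\label{lem:BV}
Let $K\le T^{1/100}$ be large, and suppose that $\|\chi\|_\infty+K\|\chi\|_1+\|\nabla\chi\|_1\ll1$. Then
\[
 \Big\||\zeta(1+2it)|^{-2}\sum_{N\le K^{1/10}}\mathcal N_{t,N}[\chi]\Big\|_T\ll(\log T)^\eps .
\]
\end{lemma}

\begin{proof}
Let $m_n(z,\rho)$ be the number of integer matrices $M$ of determinant $n$ with $|r(Mz)|\le\rho$. We first show that, for $z$ in a compact subset of $\mathbb H$ and $n\le2K^{1/10}$,
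\begin{equation}\label{eq:count}
 m_n(z,2)\ll n^{3+\eps},\qquad m_n(z,1/K)\ll n^\eps .
\end{equation}
To $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ attach the form $q=(aX+bY)(cX+dY)$, viewed as a vector $(q_1,q_2,q_3)\in\Z^3$. It has discriminant $n^2$, and it comes from $O(n^\eps)$ matrices. We have
\[
 n\sinh r(Mz)=\ell_z(q),\qquad\ell_z(q)=(q_1|z|^2+q_2\Re z+q_3)/\Im z .
\]
The quadratic form $\disc+2\ell_z^2$ is positive definite, as one checks at $z=i$. Thus $|r(Mz)|\le2$ implies $|q|\ll n$, which proves the first bound.

If $|r(Mz)|\le1/K$, then also $\ell_z(q)\ll n/K$. Any three such vectors have an integer determinant of size $O(n^3/K)$, which must be zero. If the vectors are all proportional, there are at most two. Otherwise they lie in the plane spanned by two of them. A unit vector in this plane is a combination of these two with coefficients $O(n)$, so $\ell_z$ is $O(n^2/K)$ on it. Hence $\disc$ is positive definite on the plane. A positive definite integral binary form represents $n^2$ in $O(n^\eps)$ ways, and \eqref{eq:count} follows.

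For a function $h\ge0$ on $\X$, unfolding gives
\[
 \int_{|r(z)|\le\rho}T_nh\ll n^{-1/2}\int_\X h(z)\,m_n(z,\rho).
\]
Apply this to $|\chi|$ and $|\nabla\chi|$. For $n\sim N$, put $g_n(r)=R_n(\chi;r)v(r\sqrt N)$. Since $\langle\chi\rangle$ and $b(\chi)$ are $O(1/K)$, Lemma \ref{lem:period} and \eqref{eq:count} give
\[
 \int_0^{1/K}(K|g_n|+|g_n'|)\dd r\ll n^{-1/2+\eps},\qquad\int_0^2|g_n'|\dd r\ll n^4 .
\]
The first bound implies $g_n(0)\ll n^{-1/2+\eps}$. By the derivative tests, $\int_r^2(\cosh x)^{-2it}\dd x\ll\min(|t|^{-1/2},|tr|^{-1})$. Integrating by parts, we get for $|t|\ge T^{1/2}$
\[
 G_n(t):=\int_\R g_n(r)(\cosh r)^{-2it}\dd r\ll|t|^{-1/2}n^{-1/2+\eps}+\frac{Kn^4}{|t|}\ll|t|^{-1/2}n^{-1/2+\eps}.
\]
For all $t$ we have $G_n(t)\ll n$.

Replacing $\Omega_t$ by $1$ changes $\sum_{N\le K^{1/10}}\mathcal N_{t,N}[\chi]$ by $O(T^{-4/5})$. So we must bound the sums $\sum_{n\sim N}n^{-1/2-2it}G_n(t)$. Those with $N\le(\log T)^{10}$ add up to $O(T^{-1/2}(\log T)^\eps)$ pointwise. This is acceptable by the second part of Lemma \ref{lem:zeta}.

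For larger $N$, choose a Schwartz function $\omega\ge0$ with $\omega\ge1$ on $[1,2]$, $\omega(0)=0$ and compactly supported Fourier transform. The frequencies of $n^{-2it}G_n(t)$ lie within $O(1/N)$ of $-2\log n$. So the terms $n$ and $n'$ are orthogonal for the weight $\omega(t/T)$ unless $n-n'\ll1$. Hence
\[
 \Big\|\sum_{n\sim N}n^{-1/2-2it}G_n(t)\Big\|_T^2\ll\frac1N\sum_{n\sim N}\int_\R\omega(t/T)|G_n(t)|^2\dd t\ll N^{-1+\eps}+N^2T^{-1/2}.
\]
Since $|\zeta(1+2it)|^{-2}\ll(\log T)^2$, these $N$ contribute $O(1)$ in total.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rough}(i), (ii) and of Theorem \ref{thm:EV}}
In the H\"older case we may assume $1/4<\alpha<1/2$. In the case of bounded variation put $\alpha=1/2$. Let $J_K$ be convolution with a smooth radial probability kernel of radius $1/K$, whose derivatives of order $j$ are $O(K^{2+j})$. Then $S(J_K\psi)\ll K^{O(1)}$, and
\begin{equation}\label{eq:moll}
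 \|J_{K'}\psi-J_K\psi\|_{(s)}\ll K^{s-\alpha}\qquad(K\le K'\le2K,\ s\ge0).
\end{equation}
Indeed, the $j$-th power of the Laplacian applied to the difference of the kernels has mean zero and $L^1$ norm $O(K^{2j})$. Its convolution with $\psi$ is $O(K^{2j-\alpha})$ in the H\"older case. In the other case it is $O(K^{2j})$ and has $L^1$ norm $O(K^{2j-1})$. This proves \eqref{eq:moll} for $s=2j$, and the general case follows by interpolation. We also have $\|\psi-J_K\psi\|_\infty\ll K^{-\alpha}$ in the H\"older case, and $K\|\psi-J_K\psi\|_1+\|\nabla J_K\psi\|_1\ll1$ in the other case.

Fix $0<\eta_1\le1/100$. We claim that, for $T^{\eta_1/2}\le K\le T^{\eta_1}$,
\begin{equation}\label{eq:high}
 \|\nu_t(\psi-J_K\psi)\|_T\ll
 \begin{cases}T^{-c},&\psi\in C_c^\alpha(\X),\\ (\log T)^\eps,&\psi\in BV_c(\X).\end{cases}
\end{equation}
Since $E(z,\frac12+it)\ll t$ on compact sets, we may replace $\psi-J_K\psi$ by $\chi=J_{T^{100}}\psi-J_K\psi$. We use \eqref{eq:exactX}, with $\eps$ small in terms of $\alpha$ and $\eta_1$. By \eqref{eq:edge}, Lemma \ref{lem:far} and \eqref{eq:moll}, everything except the near terms contributes $O(T^{O(\eps)}K^{1/4-\alpha})$.

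In the H\"older case, put $K_1=\max(K,N^2)$ and write
\[
 \chi=(J_{T^{100}}\psi-J_{K_1}\psi)+(J_{K_1}\psi-J_K\psi).
\]
In \eqref{eq:near}, apply the first bound of Lemma \ref{lem:R} to the first summand, and the second bound to the second summand, which vanishes unless $K_1=N^2$. This gives
\[
 \|\mathcal N_{t,N}[\chi]\|_T^2\ll T^{O(\eps)}\big(K_1^{1/2-2\alpha}+K^{-2\alpha}\big)\ll T^{O(\eps)}K^{1/2-2\alpha}.
\]
In the case of bounded variation, Lemma \ref{lem:BV} handles $N\le K^{1/10}$. For larger $N$, the second bound of Lemma \ref{lem:R} gives $\|\mathcal N_{t,N}[\chi]\|_T^2\ll T^{O(\eps)}K^{-1/10}$. This proves \eqref{eq:high}.

It remains to verify the hypotheses of Lemma \ref{lem:transfer}. Given $A$, put $K=T^{\eta_1}$ and $K_0=(\log T)^{10(A+4)}$. On the cuspidal spectrum let $P=P_{J_K\psi}$. On the continuous spectrum let $P$ be the function that Lemma \ref{lem:PW} attaches to $J_{K_0}\psi$ and $L=\frac\delta8\log T$. If $\eta_1$ is small enough, then $\|P\|\ll T^{\delta/4}$, and Lemma \ref{lem:formula} gives
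\[
 \|\nu_t(J_K\psi)-\nu_t[P_{J_K\psi}]\|_{T'}\ll T^{-1/4}\qquad(T\le T'\le T^2).
\]
The error in Lemma \ref{lem:PW} is $O(K_0^{O(1)}L^{-A'})$ for every $A'$, which is smaller than any negative power of $\log T$. So by \eqref{eq:triv}, \eqref{eq:contL1} and \eqref{eq:moll},
\[
 \|\nu_t[P_{J_K\psi}-P]\|_{T'}\ll(\log T)^4\big(K_0^{-1/10}+K^2/T\big)+(\log T)^{-A}\ll(\log T)^{-A}.
\]
Since $Q^{1/2}$ is bounded by a multiple of the $L^2$ norm, we also have $Q[P]-Q(\psi)\ll(\log T)^{-A-1}$. Finally, apply \eqref{eq:high} with $T'$ in place of $T$. Thus Lemma \ref{lem:transfer} applies, with $\mathcal R(T)=(\log T)^{-A}$ in the H\"older case and $\mathcal R(T)=(\log T)^\eps$ in the other case. This proves Theorem \ref{thm:rough}(i), (ii) and the remaining cases of Theorem \ref{thm:EV}. \qed

\section{The exponent $1/4$}

We now prove Theorem \ref{thm:rough}(iii). Fix a closed embedded disc $\mathcal K\subset\X$. The $\frac14$-H\"older functions supported in $\mathcal K$ form a Banach space, on which each $\psi\mapsto\|\nu_t(\psi)\|_T$ is a continuous seminorm. By the uniform boundedness principle, it suffices to find, for each large $T$, a function $\psi$ of norm $O(1)$ in this space with
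\begin{equation}\label{eq:goal}
 \|\nu_t(\psi)\|_T^2\gg(\log T)^{3/2}.
\end{equation}

Let $N=T^{\eta_2}$ with $\eta_2>0$ small. Let $\mathcal G\subset\X$ be the image of the lines $\Re z=b/d$ with $0\le b<d\le N$. The point $b/d+iy$ projects to a given compact set only if $N^{-2}\ll y\ll1$. So the part of $\mathcal G$ within distance $1$ of $\mathcal K$ is covered by $O(N^2\log N)$ geodesic segments of length one.

Put $h=c/(N^2\log N)$. Let $\mathcal A$ be the set of points of $\mathcal K$ at distance more than $2h$ from $\mathcal G$ and from $\partial\mathcal K$. If $c$ is small, then $\mathcal A$ has area $\gg1$. Define
\[
 \psi=h^{1/4}J_{1/h}\mathbf 1_{\mathcal A}.
\]
Then $0\le\psi\le h^{1/4}$ and $|\nabla\psi|\ll h^{-3/4}$, so the H\"older norm of $\psi$ is $O(1)$. We also have $S(\psi)\ll N^{O(1)}$, $\langle\psi\rangle\asymp h^{1/4}$ and $b(\psi)\ll h^{1/4}$.

Since $\psi$ vanishes on $\mathcal G$, we have $T_n\psi(iy)=0$ for $n\le N$. Pairing $(a,d)$ with $(d,a)$ shows that
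\[
 \sum_{ad=n}\sqrt{a/d}\,\log(a/d)\ge(\sqrt n-1)\log n,
\]
while $\sum_{ad=n}\sqrt{a/d}\ll\sqrt n\log\log n$ for large $n$. By Lemma \ref{lem:period}, the coefficients attached to $P_\psi$ therefore satisfy
\[
 -a_n\gg h^{1/4}\sqrt n\log n\qquad(N/2<n\le N).
\]

Let $\mathcal P(t)=\sum_{N/2<m\le N}m^{-2it}$, and let $w_0\ge0$ be a fixed smooth function supported in $[1,2]$ with integral $1$. By \eqref{eq:AFE1} and integration by parts,
\[
 \mathcal J:=\int w_0(t/T)\mathcal L(t)\overline{\mathcal P(t)}\dd t=T\sum_{N/2<n\le N}\frac{a_n}{\sqrt n}+O(N^{O(1)}).
\]
Hence $|\mathcal J|\gg Th^{1/4}N\log N$ if $\eta_2$ is small. On the other hand, Cauchy--Schwarz gives
\[
 |\mathcal J|^2\ll T\,\|\nu_t[P_\psi]\|_T^2\int_T^{2T}|\zeta(1+2it)^2\mathcal P(t)|^2\dd t .
\]
A shift to the critical line and Weyl's bound give $\zeta(1+2it)^2=\sum_k\tau(k)k^{-1-2it}v(k/T^{3/4})+O(1)$, where $\tau$ is the divisor function. By the mean value theorem, the last integral is
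\[
 \ll TN+T\sum_{m,m'\le N}\ \sum_{km=k'm'}\frac{\tau(k)\tau(k')}{kk'}
 \ll T\sum_{m,m'\le N}\Big(\frac{(m,m')^2}{mm'}\Big)^{3/4}\ll TN .
\]
It follows that
\[
 \|\nu_t[P_\psi]\|_T^2\gg h^{1/2}N(\log N)^2\gg(\log T)^{3/2}.
\]
By Lemma \ref{lem:formula}, $\|\nu_t(\psi)-\nu_t[P_\psi]\|_T\ll N^{O(1)}T^{-1/2}\ll1$. This proves \eqref{eq:goal} and completes the proof of Theorem \ref{thm:rough}. \qed

\end{document}
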